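# Absence of volume-law phases and finite-size entanglement revival in ultracold gases with two-body losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Bose-Hubbard chain with two-body losses have suggested two measurement-induced transitions. As the loss rate $\gamma$ grows, the peak entanglement entropy of quantum trajectories appears to change from a volume law to logarithmic growth and back. We prove that neither volume-law phase exists in the thermodynamic limit: for every $\gamma>0$ and every interaction strength, the peak entropy of a chain of $M$ sites is $O(M^{7/8}\ln M)$. We also prove that the revival at strong loss does occur in finite chains, and we locate it up to a constant factor. For loss rates bounded away from zero, a volume law holds if and only if $\hbar\gamma/J$ is at least of order $M$. The proofs treat the full bosonic master equation, without an occupation cutoff or a hard-core or Gaussian approximation.

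## I. Introduction

Unitary many-body dynamics generates entanglement, while local measurements remove it on average. In quantum circuits, this competition produces a measurement-induced transition (MIT) between a volume-law phase and an area-law phase [1–3].

Atom loss acts as a measurement in ultracold gases, and photoassociation makes the two-body loss rate tunable [4]. Goto and Danshita [5] simulated quantum trajectories of the corresponding Bose-Hubbard chain, starting from a Mott state. They found logarithmic growth of the peak entanglement at intermediate loss, and linear growth at both weak and strong loss. They interpreted this as a reentrant pair of MITs. Their volume-law data were limited to about 24 sites, and they left the critical points undetermined.

Related work has mostly concerned the averaged state. At strong loss the atoms behave as weakly dissipative hard-core bosons [6], for which time-dependent generalized Gibbs ensembles predict algebraic depletion [7,8]. Densities and number fluctuations have recently been simulated for up to 13 sites [9]. Trajectory entanglement has been studied for free fermions with one-body losses [10,11]. We know of no earlier rigorous determination of whether the volume-law phases of Ref. [5] exist.

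In this paper, we show that they do not. The peak entropy per site vanishes whenever $\Gamma M\to\infty$, where

$$\Gamma=\frac{\hbar\gamma J}{J^2+U^2+\hbar^2\gamma^2}.$$

We then prove a lower bound at strong loss, which shows that the revival takes place at $\hbar\gamma/J\sim M$. For $U=0$ we establish the whole reentrant sequence, with both volume-law regions receding as $M$ grows. We do not decide whether the growth at fixed $\gamma$ is logarithmic or a small power of $M$.

Section II defines the model and introduces our main tool. Section III excludes the volume-law phases, Sec. IV treats the finite-size volume laws, and Sec. V gives a summary.

## II. Model and methods

We set $\hbar=J=1$ and consider an open chain of $M$ sites with

$$H=-\sum_{j=1}^{M-1}(b_j^\dagger b_{j+1}+\mathrm{H.c.})+\frac U2\sum_jq_j,\qquad L_j=\sqrt\gamma\,b_j^2, \tag{1}$$

where $q_j=n_j(n_j-1)$. Observables evolve under

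$$\mathcal L^\dagger O=i[H,O]+\sum_j\Big(L_j^\dagger OL_j-\tfrac12\{L_j^\dagger L_j,O\}\Big).$$

The initial state is $\prod_jb_j^\dagger|0\rangle$, so the dynamics stays in the finite-dimensional space $N=\sum_jn_j\le M$. Brackets denote expectations in the averaged state $\rho(t)$. The particle number obeys

$$\frac{d\langle N\rangle}{dt}=-2\gamma D,\qquad D=\sum_j\langle q_j\rangle. \tag{2}$$

A normalized quantum trajectory $\psi$ evolves with $H_{\rm eff}=H-\frac i2\sum_jL_j^\dagger L_j$ and jumps to $L_j\psi/\|L_j\psi\|$ at rate $\|L_j\psi\|^2$ [12]. We call a jump a click and write $\mathbb E$ for the average over click records. Let $S_x$ be the von Neumann entropy of sites $1,\dots,x$ in $\psi$. Following Ref. [5], we study

$$S_{\max}(t)=\mathbb E\max_xS_x(t),\qquad S_*=\sup_{t\ge0}S_{\max}(t). \tag{3}$$

The letters $C$ and $c$ denote positive constants independent of $M,U,\gamma,t$. We put $Z=1+U^2+\gamma^2$, so that $\Gamma=\gamma/Z\le1/2$. We write $(O,O')=\langle O^\dagger O'\rangle$ and $|O|^2=(O,O)$, and use $\|\cdot\|_2$ for the Hilbert-Schmidt norm. An $\ell$-partition divides the chain into intervals with lengths between $\ell$ and $2\ell$. It exists for every integer $1\le\ell\le M$. We repeatedly use the identity

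$$\mathcal L^\dagger(O^\dagger O')=(\mathcal L^\dagger O)^\dagger O'+O^\dagger\mathcal L^\dagger O'+\sum_j[O,L_j]^\dagger[O',L_j]. \tag{4}$$

Our main tool is a Jordan-Wigner operator that is unaffected by the on-site dynamics. Define

$$\sigma=\sum_{m\ge0}\omega_m|2m\rangle\langle2m+1|,\qquad \omega_0=1,\qquad \omega_m=\frac{\gamma\sqrt{4m^2-1}}{2m\gamma+iU}\,\omega_{m-1}. \tag{5}$$

At $U=0$ this is the known conserved coherence of two-photon absorption [13]. Set

$$c_j=(-1)^{n_1+\dots+n_{j-1}}\sigma_j,\qquad c_0=c_{M+1}=0.$$

Operators on different sites anticommute. Also $c_j^2=0$ and, because $|\omega_m|\le1$, $\{c_j,c_j^\dagger\}\le1$. It follows that $\|\sum_jf_jc_j\|\le\|f\|$.

We further define $d_j=|0\rangle\langle2|_j$, $w_j=c_{j-1}c_j+c_jc_{j+1}$ and $\bar q_j=q_{j-1}+q_j+q_{j+1}$.

**Lemma 1.** *For all $U$ and $\gamma>0$,*

$$\mathcal L^\dagger c_j=i(c_{j-1}+c_{j+1})+R_j,\qquad R_j^\dagger R_j\le C\bar q_j, \tag{6}$$

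$$\mathcal L^\dagger d_j=-i\sqrt2\,w_j+R_j',\qquad R_j'^\dagger R_j'\le CZ\bar q_j. \tag{7}$$

*Moreover, $c_j$ commutes with $L_l$ for $l\ne j$, and $[c_j,L_j]^\dagger[c_j,L_j]\le4\gamma q_j\mathbf 1_{n_j\ge3}$.*

*Proof.* The on-site generator multiplies $|2m\rangle\langle2m+1|$ by $-(4m^2\gamma+2imU)$. It also feeds this matrix element from the preceding one with coefficient $2m\gamma\sqrt{4m^2-1}$. By Eq. (5), it therefore annihilates $\sigma$. On $d$ it gives $-(\gamma+iU)d+\sqrt{24}\,\gamma|2\rangle\langle4|$.

Only the two hopping terms touching site $j$ fail to commute with $c_j$ or $d_j$. Let them act on a Fock state with $n_{j-1},n_j,n_{j+1}\le1$. Direct evaluation gives $i(c_{j-1}+c_{j+1})$ for $c_j$, and $i\sqrt2\sigma_j(\sigma_{j-1}+\sigma_{j+1})=-i\sqrt2w_j$ for $d_j$. Hence $R_j$ and $R_j'$ vanish on such states.

The remaining hopping contributions are finitely many weighted shifts of Fock states, with weights at most $C(1+n_{j-1}+n_j+n_{j+1})$. When one of these occupations exceeds one, this is at most $C\bar q_j^{1/2}$. This proves Eqs. (6) and (7).

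Finally, $c_jL_j$ and $L_jc_j$ both vanish for $n_j<3$, and $c_j^\dagger q_jc_j\le q_j$. ∎

Unlike the effective description of Refs. [6,7], Lemma 1 requires no large parameter. The operators $c_j$ move as free fermions, with an error controlled by the same quantity $D$ that controls the loss.

## III. Absence of volume-law phases in the dissipative Bose-Hubbard model

**Theorem 1.** *For every $M$, every real $U$ and every $\gamma>0$,*

$$S_*\le CM\,\frac{\ln(e+\Gamma M)}{(1+\Gamma M)^{1/8}}. \tag{8}$$

*In particular, $S_*=O(M^{7/8}\ln M)$ at fixed $U$ and $\gamma$.*

A volume law needs a time of order $M$ to develop. We show that the gas has become dilute by then.

### A. Depletion of the gas

The following auxiliary estimate suffices for our purpose. We do not claim that its exponent is optimal.

**Lemma 2.** *For all $t>0$,*

$$\langle N\rangle\le CM(\Gamma t)^{-1/7}+C. \tag{9}$$

The idea is that atoms which avoid loss move as free fermions. The Pauli principle then forces them to have different velocities, so they collide. The proof adapts the interaction Morawetz method for nonlinear Schrödinger equations [14] and a version of Yang's bound on pair condensation [15].

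*Proof. Step 1: pair amplitudes.* Extend $c_x$ to $x\in\mathbb Z$ as an odd function of period $\Lambda=2M+2$, and put $\phi(x,y)=c_xc_y$. By Eq. (4) and Lemma 1,

$$\mathcal L^\dagger\phi(x,y)=i\sum_\pm[\phi(x\pm1,y)+\phi(x,y\pm1)]+F(x,y).$$

Inside the chain, $F(x,y)=R_xc_y+c_xR_y$ for $x\ne y$, and $F(x,x)=0$. Elsewhere $F$ is the odd periodic extension. We have $\|c_x\|\le1$ and $c_y^\dagger\bar q_xc_y\le\bar q_x$. Summing $x$ over one period therefore gives, for every $r$,

$$\sum_x|F(x,x+r)|^2\le CD,\qquad\sum_{x,j}|[\phi(x,x+r),L_j]|^2\le C\gamma D. \tag{10}$$

Define

$$W_r=\sum_x|\phi(x,x+r)+\phi(x+1,x+r+1)|^2.$$

Then $W_1=2\sum_{j=1}^M|w_j|^2$, and the equation for $\phi$ gives $\sum_j|\mathcal L^\dagger w_j|^2\le C(W_2+D)$.

*Step 2: collisions produce double occupancy.* Let $X=\frac12\sum_j(iw_j^\dagger d_j+\mathrm{H.c.})$. Equations (4), (7) and (10) give

$$\frac{d\langle X\rangle}{dt}\ge\frac{W_1}{\sqrt2}-C\sqrt{ZDW_1}-C\sqrt{D(W_2+D)}-C\gamma D.$$

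By Young's inequality,

$$\frac{d\langle X\rangle}{dt}\ge\frac{W_1}2-CZD-C\sqrt{DW_2}. \tag{11}$$

*Step 3: relative motion produces collisions.* For $k=2\pi m/\Lambda$ with $0\le m<\Lambda$, set

$$\phi_r=\Lambda^{-1/2}\sum_xe^{-ik(x+r/2)}\phi(x,x+r),\qquad\tau=2\cos(k/2),$$

and define $F_r$ likewise. We suppress the index $k$. Then

$$\phi_0=0,\qquad\mathcal L^\dagger\phi_r=i\tau(\phi_{r-1}+\phi_{r+1})+F_r,\qquad W_r=\sum_k\tau^2|\phi_r|^2.$$

Fix an integer $1\le\ell\le M$ and put

$$\bar r=r+\ell,\qquad g_r=\frac{\ell^3}{\bar r^4},\qquad u_r=\sum_{r'>r}g_{r'}\le\frac{\ell^3}{3\bar r^3},\qquad\varphi_r=\sqrt{g_r}\,\phi_r.$$

Define an observable $Y$ and a nonnegative number $Q$ by

$$\langle Y\rangle=\sum_k\tau\sum_{r\ge1}u_r\,\mathrm{Im}(\phi_r,\phi_{r+1}),$$

$$Q=\sum_k\tau^2\sum_{r\ge1}\big(|\varphi_{r+1}-\varphi_{r-1}|^2+\bar r^{-2}|\varphi_r|^2\big).$$

Let $e_r=|\phi_r|^2-\mathrm{Re}(\phi_{r-1},\phi_{r+1})$. The free part of the derivative of $\mathrm{Im}(\phi_r,\phi_{r+1})$ is $\tau(e_r-e_{r+1})$. We sum by parts, and bound the last term of Eq. (4) using Eq. (10) and $\sum_ru_r\le C\ell$. This gives

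$$\frac{d\langle Y\rangle}{dt}\le u_1W_1-\sum_k\tau^2\sum_{r\ge2}g_re_r+\sum_k\sum_{r\ge1}|\tau|\,|F_r|\,|u_r\phi_{r+1}-u_{r-1}\phi_{r-1}|+C\gamma\ell D. \tag{12}$$

For $r\ge2$, put $\theta_r=g_r/\sqrt{g_{r-1}g_{r+1}}=(1-\bar r^{-2})^2$. Then

$$g_re_r=|\varphi_r|^2+\frac{\theta_r}2\big(|\varphi_{r+1}-\varphi_{r-1}|^2-|\varphi_{r+1}|^2-|\varphi_{r-1}|^2\big).$$

After summation, $|\varphi_r|^2$ has coefficient $1-(\theta_{r-1}+\theta_{r+1})/2\ge\bar r^{-2}$ for $r\ge3$. Its coefficient is at least $1/2$ for $r=2$ and at least $-1/2$ for $r=1$. Since $\theta_r\ge1/2$,

$$\sum_k\tau^2\sum_{r\ge2}g_re_r\ge cQ-W_1.$$

Next, $u_r/\sqrt{g_{r+1}}\le C\ell^{3/2}/\bar r$, and this coefficient differs from $u_{r-1}/\sqrt{g_{r-1}}$ by at most $C\ell^{3/2}/\bar r^2$. Therefore

$$|u_r\phi_{r+1}-u_{r-1}\phi_{r-1}|\le\frac{C\ell^{3/2}}{\bar r}\Big(|\varphi_{r+1}-\varphi_{r-1}|+\frac{|\varphi_{r-1}|}{\bar r}\Big).$$

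By Cauchy-Schwarz and Eq. (10), the third term of Eq. (12) is at most $C\ell\sqrt{DQ}$. The definition of $Q$ also gives $W_2\le C\ell Q$. Combining Eqs. (11) and (12), we obtain

$$\frac d{dt}\langle Y-4X\rangle\le-cQ+C(Z+\ell^2)D. \tag{13}$$

The definitions of $X$ and $Y$ show that $\langle Y-4X\rangle$ has absolute value at most $C\ell\langle N\rangle$.

*Step 4: the Pauli principle.* Let $\nu=\sum_{j=1}^M|c_j|^2$, which satisfies $\langle N\rangle-D\le\nu\le\langle N\rangle$. Choose an $\ell$-partition with intervals $I$. The operators $c_j^\dagger c_j$ commute and lie between 0 and 1. Convexity therefore gives

$$\sum_I\sum_{x<y\in I}|\phi(x,y)|^2\ge\frac12\Big(\frac{\ell\nu^2}M-\nu\Big).$$

For an upper bound, apply the discrete Poincaré inequality to $(-1)^x\phi(x,x+r)$:

$$\sum_{x\in I}|\phi(x,x+r)|^2\le4\ell^2\sum_{x\in I}|\phi(x,x+r)+\phi(x+1,x+r+1)|^2+\frac{|\Sigma_r|^2}{|I|},$$

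where $\Sigma_r=\sum_{x\in I}(-1)^xc_xc_{x+r}$. Let $I'=I+\{1,\dots,2\ell\}$. For $1\le r\le2\ell$, $\Sigma_r$ is the coefficient of $e^{ipr}$ in

$$\Big(\sum_{x\in I}(-1)^xe^{-ipx}c_x\Big)\Big(\sum_{y\in I'}e^{ipy}c_y\Big).$$

The first factor has operator norm at most $|I|^{1/2}$. Parseval's identity thus yields

$$\sum_{r=1}^{2\ell}|\Sigma_r|^2\le|I|\sum_{y\in I'}|c_y|^2.$$

The intervals $I'$ have bounded overlap and lie in $[1,3M]$. In addition, $\sum_{r\le2\ell}W_r\le C\ell^3Q$. Hence, for an absolute constant $C_0\ge1$,

$$\frac{\ell\nu^2}M\le C\ell^5Q+C_0\nu. \tag{14}$$

*Step 5: halving times.* Suppose that $\mathcal N/2\le\langle N\rangle\le\mathcal N$ throughout an interval of duration $T$, with $8C_0\le\mathcal N\le M$. Take $\ell=\lceil8C_0M/\mathcal N\rceil$.

At each time, either $D\ge\mathcal N/4$ or $\nu\ge\mathcal N/4$. In both cases Eq. (14) implies $Q+D\ge c\ell^{-5}\mathcal N$. By Eq. (2), $\int D\,dt\le\mathcal N/\gamma$. Integrating Eq. (13) therefore gives

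$$T\le C\ell^5\Big(\ell+\frac{Z+\ell^2}\gamma\Big)\le\frac C\Gamma\Big(\frac M{\mathcal N}\Big)^7.$$

Summing these times over $\mathcal N=M,M/2,M/4,\dots$ proves Eq. (9). ∎

### B. Growth of the entanglement entropy

*Proof of Theorem 1.* We first bound the entangling rate, in the spirit of small incremental entangling [16]. Here the mean occupation takes the place of the local dimension.

The entropy is continuously differentiable on the unit sphere, because $-s^2\ln s^2$ is an even $C^1$ function of each singular value $s$. We may therefore differentiate $\mathbb ES_x$ term by term. Each loss channel is a measurement on one side of the cut and contributes a nonpositive amount, by concavity. Hamiltonian terms contribute nothing unless they cross the cut.

Write $\psi=\sum_\alpha\sqrt{p_\alpha}|\alpha\rangle|\alpha\rangle$ and $\bar n_j=\langle\psi|n_j|\psi\rangle$. The hopping across the cut contributes at most

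$$2\sum_{\alpha,\beta}\sqrt{p_\alpha p_\beta}\,\Big|\ln\frac{p_\beta}{p_\alpha}\Big|\;|\langle\beta|b_x|\alpha\rangle|\;|\langle\alpha|b_{x+1}|\beta\rangle|.$$

The sums of $|\langle\beta|b_x|\alpha\rangle|^2$ weighted by $p_\alpha$ and by $p_\beta$ are at most $\bar n_x$ and $\bar n_x+1$, respectively. The analogous bounds hold for $b_{x+1}$.

For $y\ge1$ and $\lambda\ge1$, we have $\ln^2y\le2\lambda^2+2e^{-\lambda}y$. By Cauchy-Schwarz, the terms with $p_\beta\ge p_\alpha$ therefore contribute at most

$$2\big[2\lambda^2\bar n_x+2e^{-\lambda}(\bar n_x+1)\big]^{1/2}\,\bar n_{x+1}^{1/2}\le C\big[\lambda(\bar n_x+\bar n_{x+1})+e^{-\lambda}\big].$$

The other terms obey the same bound with the two sites exchanged. For $\Phi=\sum_xS_x$, we obtain

$$\frac{d\,\mathbb E\Phi}{dt}\le C\big(\lambda\langle N\rangle+Me^{-\lambda}\big). \tag{15}$$

A single mode of mean occupation $\bar n$ has entropy at most $(1+\bar n)\ln(1+\bar n)-\bar n\ln\bar n$. This is at most $\lambda\bar n+2e^{-\lambda}$, and also at most $C\sqrt{\bar n}$. The first bound and subadditivity give

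$$S_{\max}(t)\le\lambda\langle N\rangle+2Me^{-\lambda}. \tag{16}$$

The second gives $|S_x-S_{x-1}|\le C\sqrt{\bar n_x}$. Since $S_0=0$, every trajectory satisfies

$$\max_xS_x^{3/2}\le\sum_x|S_x^{3/2}-S_{x-1}^{3/2}|\le C\sqrt{\Phi N}.$$

Hölder's inequality then yields

$$S_{\max}(t)\le C\big(\langle N\rangle\,\mathbb E\Phi\big)^{1/3}. \tag{17}$$

Put $\zeta=\Gamma M$ and $\lambda=\ln(e+\zeta)$. For $\zeta\le1$, Eq. (16) proves the theorem. For $\zeta>1$, Lemma 2 gives

$$\langle N\rangle\le CM\big[(\Gamma t)^{-1/7}+\zeta^{-1}\big].$$

If $\Gamma t\ge\zeta^{7/8}$, Eq. (16) is at most $CM\lambda\zeta^{-1/8}$. At earlier times, $\langle N\rangle\le CM(\Gamma t)^{-1/7}$, and Eq. (15) gives $\mathbb E\Phi\le CM\lambda\Gamma^{-1}(\Gamma t)^{6/7}$. Equation (17) then implies

$$S_{\max}(t)\le CM\big[\lambda\zeta^{-1}(\Gamma t)^{5/7}\big]^{1/3}\le CM\lambda^{1/3}\zeta^{-1/8}.\qquad∎$$

The two volume-law data sets of Ref. [5] at $U=5$ have $\gamma=0.5$ and $\gamma=500$. For $M=24$, both have $\Gamma M<1/2$. Their linear growth is therefore compatible with Theorem 1, but it cannot continue indefinitely.

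## IV. How the volume law appears in finite chains

**Theorem 2.** *There are absolute constants $\varepsilon_0>0$ and $M_0$ with the following property. If $|U|\le\gamma$, $M\ge M_0$ and $M_0\le t\le\varepsilon_0\gamma$, then some cut $x$, independent of the click record, satisfies*

$$\mathbb ES_x(t)\ge c\,\frac{t\min(t,M)}\gamma. \tag{18}$$

*In particular, $S_*\ge c\min(M,\gamma)$ when $\gamma\ge M_0/\varepsilon_0$.*

For fixed $U$ and $\gamma$ bounded away from zero, $\Gamma$ is comparable to $1/\gamma$. Theorems 1 and 2 thus locate the revival.

**Corollary.** *Fix $U$, and let $\gamma=\gamma(M)$ be bounded away from zero. Then*

$$\liminf_{M\to\infty}\frac{S_*}M>0\quad\Longleftrightarrow\quad\liminf_{M\to\infty}\frac\gamma M>0.$$

### A. Three estimates

**Lemma 3.** *For $\gamma\ge C$ and all times,*

$$\langle q_j\rangle\le C\gamma^{-2},\qquad\langle b_j^{\dagger3}b_j^3\rangle\le C\gamma^{-4}. \tag{19}$$

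*The joint density for two clicks at any prescribed sites and times is at most $C\gamma^{-2}$.*

*Proof.* Let $O=\prod_jb_j^{k_j}$ have degree $p\in\{2,3,4\}$. We say that it has $p-\#\{j:k_j>0\}$ repetitions.

The interaction leaves $O^\dagger O$ unchanged. The losses multiply it by $-\gamma\sum_jk_j(2n_j-k_j-1)$. On its support this factor is at most $-2\gamma$ whenever $O$ has a repetition. The hopping commutator of $O$ consists of at most $2p$ monomials $O'$, each with at most one repetition fewer. Thus, if $O$ has a repetition,

$$\frac{d|O|^2}{dt}\le-2\gamma|O|^2+4p\,|O|\max_{O'}|O'|.$$

This holds for any positive initial operator $\rho$ supported on $N\le M$.

Let $m_e$ be the supremum of $|O|$ over all times and all degree-$p$ monomials with at least $e$ repetitions. Let $m_e^{(0)}$ be the same supremum at the initial time. We obtain

$$m_e\le\max\big(m_e^{(0)},\,2p\,m_{e-1}/\gamma\big)\quad(e\ge1),\qquad m_0\le C\big(\sqrt{\mathrm{Tr}\rho}+m_1\big).$$

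The second inequality follows from $\prod_jn_j^{k_j}\le\sum_j(k_j/p)n_j^p$ and $n^p\le C(1+b^{\dagger p}b^p)$.

In the Mott state, $m_e^{(0)}=0$ for $e\ge1$. For large $\gamma$, it follows that $m_e\le C\gamma^{-e}$. This gives Eq. (19), and also $|b_l^2b_j^2|\le C\gamma^{-2}$ for all $l,j$.

Now restart the argument with $p=2$ from $b_j^2\rho(s)b_j^{\dagger2}$. Its trace and its value of $m_1^{(0)}$ are both at most $C\gamma^{-2}$. Hence $m_1\le C\gamma^{-2}$, and the two-click density is at most $\gamma^2m_1^2\le C\gamma^{-2}$. ∎

Let $\tilde c_j$ be defined like $c_j$, but with every $\omega_m=1$. These operators obey the canonical anticommutation relations exactly. Put $\tilde G_{xy}=\langle\psi|\tilde c_y^\dagger\tilde c_x|\psi\rangle$.

The next estimate detects entanglement from $\tilde G$ without assuming that $\psi$ is Gaussian. Related bounds in terms of second moments appear in Refs. [17,18].

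**Lemma 4.** *If $\psi$ has a definite particle number, then*

$$S_x\ge\frac12\sum_{y\le x<z}|\tilde G_{yz}|^2. \tag{20}$$

*Proof.* Call the two sides $A$ and $B$, and let $\Pi_A$ be the parity of $A$. For $y\in A$ and $z\in B$, we have $\tilde c_y^\dagger\tilde c_z=\alpha_y^\dagger\otimes\beta_z$. Here $\alpha_y=\Pi_A\tilde c_y$, and $\beta_z$ has its string starting in $B$. Each family is canonical on its own side.

A singular-value decomposition gives canonical modes with $\langle\psi|\alpha_i^\dagger\otimes\beta_i|\psi\rangle=s_i$, where $s_i$ are the singular values of the off-diagonal block of $\tilde G$. Set

$$\mathsf a_i=\alpha_i+\alpha_i^\dagger,\qquad\mathsf b_i=\beta_i+\beta_i^\dagger,\qquad V=\sum_is_i\,\mathsf a_i\otimes\mathsf b_i.$$

The summands of $V$ commute and satisfy $(\mathsf a_i\otimes\mathsf b_i)^2=1$. Definite particle number gives $\langle\psi|V|\psi\rangle=2\sum_is_i^2$.

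For an index set $T$, let $\mathsf a_T$ and $\mathsf b_T$ be the ordered products, and put $z_T=\prod_{i\in T}\tanh s_i$. Then

$$\mathrm{Tr}[(\rho_A\otimes\rho_B)e^V]=\prod_i\cosh s_i\;\sum_Tz_T\,\mathrm{Tr}(\rho_A\mathsf a_T)\,\mathrm{Tr}(\rho_B\mathsf b_T).$$

Only sets of even size contribute, by parity. For these, $\mathsf a_T^\dagger=(-1)^{|T|/2}\mathsf a_T$, and so

$$\sum_Tz_T|\mathrm{Tr}(\rho_A\mathsf a_T)|^2=\mathrm{Tr}\Big[(\rho_A\otimes\rho_A)\prod_l(1+i\tanh s_l\;\mathsf a_l\otimes\mathsf a_l)\Big]\le\prod_l\sqrt{1+\tanh^2s_l}.$$

The same bound holds for $B$. Cauchy-Schwarz now gives

$$\mathrm{Tr}[(\rho_A\otimes\rho_B)e^V]\le\prod_i\sqrt{\cosh2s_i}\le e^{\sum_is_i^2}.$$

The relative entropy of $\psi$ with respect to $\rho_A\otimes\rho_B$ equals $2S_x$. By the variational inequality for relative entropy,

$$2S_x\ge\langle\psi|V|\psi\rangle-\ln\mathrm{Tr}[(\rho_A\otimes\rho_B)e^V]\ge\sum_is_i^2.\qquad∎$$

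Finally, let $h$ be the $M\times M$ hopping matrix, and let $P_I$ be the one-particle projector onto an interval $I$.

**Lemma 5.** *For every $\ell$-partition and every $t>0$,*

$$\frac1t\int_0^t\max_j\sum_I\|P_Ie^{-ihs}|j\rangle\|^4\,ds\le C\Big(\frac\ell{\min(t,M)}\Big)^{1/6}. \tag{21}$$

*Proof.* We may assume $\ell\le M/2$. The method of images gives $\langle x|e^{-ihs}|j\rangle=v_s(x-j)-v_s(x+j)$, where $v_s$ is the propagator on the ring of length $\Lambda$. The integrand is therefore at most four times the largest weight of $|v_s|^2$ on an arc of length $2\ell$.

Set $n=\lfloor\Lambda/4\ell\rfloor$. Majorizing the indicator of the arc by a Fejér kernel bounds this weight by

$$\frac Cn\sum_{|m|<n}|\chi_s(2\pi m/\Lambda)|,\qquad\chi_s(p)=\frac1\Lambda\sum_ke^{4is\sin(p/2)\sin(k+p/2)}.$$

For any $\Delta>0$, the fraction of pairs $(k,k')$ whose values of $\sin(k+p/2)$ differ by at most $\Delta$ is at most $C(\sqrt\Delta+\Lambda^{-1})$. For each other pair, the corresponding term of $|\chi_s(p)|^2$ has time average at most $C/(t|p|\Delta)$.

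Choosing $\Delta=(t|p|)^{-2/3}$ bounds the time average of $|\chi_s(p)|$ by $C[(t|p|)^{-1/6}+\Lambda^{-1/2}]$ for $p\ne0$. Summing over $m$ gives $C[\ell/M+(\ell/t)^{1/6}+M^{-1/2}]$, which proves the claim. ∎

### B. Entanglement revival at strong loss

Each click leaves a fermionic mode empty, and that mode spreads over many intervals. If the intervals were uncorrelated, the part of the mode in each interval would have to be empty separately. This would require more holes than the clicks have created.

*Proof of Theorem 2.* Put $\varepsilon=t/\gamma$. Since $t\ge1$, we have $\gamma^{-1}\le\varepsilon\le\varepsilon_0$, so Lemma 3 applies when $\varepsilon_0$ is small.

*Step 1: number of clicks.* Let $\kappa=\gamma\int_0^tD\,ds$ be the mean number of clicks. Lemma 3 gives $D\le CM/\gamma^2$ and $\kappa\le C\varepsilon M$. Up to time $t$, the mean number of sites with $n_j\ne1$ is at most $2\kappa+2D\le C\varepsilon M$.

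On three singly occupied sites, $w_j$ produces a vector of norm $\sqrt2$. Since $\|w_j\|\le2$, it follows that $W_1\ge M$ for small $\varepsilon_0$ and large $M_0$.

We integrate Eq. (11), using $Z\le3\gamma^2$, $W_2\le CM$ and $|\langle X\rangle|\le C\sqrt{MD}$. The result is $Mt/2\le C\gamma\kappa+CMt/\gamma$. Hence

$$c\varepsilon M\le\kappa\le C\varepsilon M. \tag{22}$$

Define $G_{xy}=\langle\psi|c_y^\dagger c_x|\psi\rangle$. This matrix satisfies $0\le G\le1$, and at time $t$,

$$\mathbb E\,\mathrm{tr}(1-G)\le2\kappa+D\le C\kappa. \tag{23}$$

*Step 2: modes selected by the record.* For a record with clicks $(j_a,s_a)$, define

$$K(s)=\sum_{s_a\le s}e^{-ih(s-s_a)}|j_a\rangle\langle j_a|e^{ih(s-s_a)}.$$

Choose an $\ell$-partition with $\ell=\lceil\eta\min(t,M)\rceil$, where $\eta$ is a small constant and $M_0\ge1/\eta$. Let $\mathcal PK=\sum_IP_IKP_I$. At time $t$, we have $\mathbb E\,\mathrm{tr}K=\kappa$ and

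$$\mathbb E\|K\|_2^2\le(1+C\varepsilon)\kappa,\qquad\mathbb E\|\mathcal PK\|_2^2\le C(\eta^{1/6}+\varepsilon)\kappa. \tag{24}$$

To see this, expand both squares. The terms involving a single click give $\kappa$ in the first expression. In the second, they give at most $C\eta^{1/6}\kappa$, by Lemmas 3 and 5. Terms involving two clicks are nonnegative. At fixed click times, their sum over both positions is $\mathrm{tr}\,1=M$. By Lemma 3, they contribute at most $CMt^2/\gamma^2\le C\varepsilon\kappa$.

A click at $j$ increases $\mathrm{tr}K^2$ by $1+2K_{jj}$, evaluated just before the click. The first bound in Eq. (24) therefore also gives

$$\mathbb E\sum_aK_{j_aj_a}(s_a^-)\le C\varepsilon\kappa. \tag{25}$$

*Step 3: these modes remain empty.* Put $\Theta=K(1+K)^{-1}$ and $y(s)=\mathbb E\,\mathrm{tr}(\Theta G)$. Then $0\le\Theta\le1$, $\Theta\le K$ and $y(0)=0$.

Apply Eqs. (4) and (6) to $\sum_{x,x'}\Theta_{xx'}c_x^\dagger c_{x'}$. The free motion cancels the evolution of $\Theta$ between clicks. The terms containing $R_j$ contribute at most $C\sqrt{yD}$ to $\dot y$. The last term of Eq. (4) contributes at most $CM\gamma^{-3}$, by Lemmas 1 and 3.

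It remains to include the change of $\Theta$ at a click. A click at $j$ increases $\Theta$ by at most $|v\rangle\langle v|$, where $|v\rangle=(1-\Theta)|j\rangle$. Its contribution to $\dot y$ is bounded by the average of

$$\Big\|\sum_xv_x^*c_xL_j\psi\Big\|^2\le2\|c_jL_j\psi\|^2+2K_{jj}\|L_j\psi\|^2.$$

The first term on the right has mean at most $C\gamma^{-3}$. The second is controlled, after summation and integration, by Eq. (25). For $y_*=\sup_{s\le t}y(s)$, we obtain

$$y_*\le C\varepsilon\sqrt{My_*}+CMt\gamma^{-3}+C\varepsilon\kappa.$$

Together with Eq. (22), this gives $y_*\le C\varepsilon\kappa$.

At time $t$, Cauchy-Schwarz and Eq. (24) give

$$\mathbb E\,\mathrm{tr}\,\Theta\ge\frac{\kappa^2}{\mathbb E\,\mathrm{tr}(K+K^2)}\ge\frac\kappa3.$$

For small $\varepsilon_0$, it follows that

$$\mathbb E\,\mathrm{tr}[\Theta(1-G)]\ge\kappa/4. \tag{26}$$

*Step 4: correlations between intervals.* Split $1-G$ into $\mathcal P(1-G)$ and the remainder. Using $\Theta\le K$, $\Theta^2\le K$ and $0\le G\le1$, we find

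$$\mathrm{tr}[\Theta(1-G)]\le\|\mathcal PK\|_2\sqrt{\mathrm{tr}(1-G)}+\sqrt{\mathrm{tr}K}\;\|G-\mathcal PG\|_2.$$

By Eqs. (23) and (24), the first term has mean at most $C(\eta^{1/6}+\varepsilon)^{1/2}\kappa$. We fix $\eta$ and $\varepsilon_0$ so that this is at most $\kappa/8$. Equation (26) then implies

$$\mathbb E\|G-\mathcal PG\|_2^2\ge\kappa/64.$$

The matrices $G$ and $\tilde G$ are Gram matrices of maps with norm at most one, and $c_j-\tilde c_j$ vanishes for $n_j\le2$. Therefore

$$\mathbb E\|G-\tilde G\|_2^2\le4\sum_j|c_j-\tilde c_j|^2\le CM\gamma^{-4}\le C\varepsilon^3\kappa.$$

Thus $\mathbb E\|\tilde G-\mathcal P\tilde G\|_2^2\ge c\kappa$. Every matrix element counted in this norm crosses a boundary of the partition. Lemma 4 gives

$$\sum_{x\ \text{boundary}}\mathbb ES_x(t)\ge c\kappa\ge c\varepsilon M.$$

There are at most $M/\ell$ boundaries, so one of them satisfies $\mathbb ES_x(t)\ge c\varepsilon\ell$. This proves Eq. (18). Taking $t=\varepsilon_0\gamma$ gives the bound on $S_*$. ∎

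### C. Volume law at weak loss

A finite-size volume law at the opposite end follows from known results for free bosons.

**Proposition.** *If $M\ge C$ and $|U|+\gamma\le c/M^2$, then $S_*\ge cM$.*

*Proof.* Let $\psi^0(s)$ be the Mott state evolved with $U=\gamma=0$. For a cut $x$, put $T=e^{ihs}P_{[1,x]}e^{-ihs}$. Kagamihara et al. [19] showed that the second Rényi entropy of $\psi^0(s)$ is $-\ln\operatorname{perm}A_T$, where $A_T$ is the unitary matrix

$$A_T=\begin{pmatrix}1-T&T\\T&1-T\end{pmatrix}.$$

As they did, we use the inequality of Berkowitz and Devlin [20, Theorem 2(ii)]. It states that an $n\times n$ matrix $A$ of operator norm at most one satisfies

$$|\operatorname{perm}A|\le2e^{-n(1-\bar a)^2/10^5},\qquad\bar a=\frac1n\sum_i\max_j|A_{ij}|.$$

Since $T$ is a projector, its off-diagonal entries have modulus at most $1/2$. Hence $1-\bar a\ge M^{-1}\sum_jT_{jj}(1-T_{jj})$.

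Apply Lemma 5 with $t=M$ and $\ell=\lceil\eta M\rceil$, for a small constant $\eta$. At some $s\le M$, two independent positions drawn from $|\langle x|e^{-ihs}|j\rangle|^2$ lie in different intervals with probability at least $1/2$, for every $j$. One of the at most $1/\eta$ boundaries therefore satisfies $M^{-1}\sum_jT_{jj}(1-T_{jj})\ge\eta/4$. At that cut, $\psi^0(s)$ has von Neumann entropy at least $cM-\ln2$.

For a unit vector $f$, we have $\|(\sum_jf_jb_j)^p\psi^0(0)\|^2\le p!$. Hence $\|\sum_jq_j\psi^0\|\le CM$ at all times. Duhamel's formula gives

$$\|e^{-iH_{\rm eff}s}\psi^0(0)-\psi^0(s)\|\le C(|U|+\gamma)M^2.$$

When this is small, the no-click trajectory has probability at least $1/2$. Each side of the cut has dimension at most $4^M$, so the Fannes inequality [21] shows that this trajectory still has entropy at least $cM$. ∎

At $U=0$, the reentrant structure is thus established for every sufficiently long chain. The ratio $S_*/M$ is bounded below by a positive constant both for $\gamma\le cM^{-2}$ and for $\gamma\ge M$. It tends to zero for $M^{-1}\ll\gamma\ll M$.

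## V. Summary

We proved that the Bose-Hubbard chain with two-body losses has no volume-law phase at any fixed nonzero loss rate. The two changes of scaling reported in Ref. [5] are therefore finite-size crossovers, and there are no critical points bounding a volume-law phase.

The revival at strong loss occurs at $\hbar\gamma/J\sim M$, a scale fixed by both an upper and a lower bound. An experiment should accordingly see the revival move to larger loss rates as the chain is lengthened.

Two questions remain open. First, we do not claim that the exponent $7/8$ is optimal, and we have neither confirmed nor excluded logarithmic growth at fixed $\gamma$. Second, at weak loss, Theorem 1 shows that a volume law requires $\gamma=O(1/M)$ at fixed $U$. Our lower bound on that side covers only $|U|+\gamma\le c/M^2$, so it does not determine that crossover sharply.
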